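\documentclass[12pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb,amsmath}
\def\RR{\mathbb R}
\def\NN{\mathbb N}
\def\ZZ{\mathbb Z}
\def\HH{\mathcal H}
\def\us{{\underline s}}
\def\eps{\varepsilon}
\def\diam{\operatorname{diam}}
\def\vol{\operatorname{vol}}
\def\esssup{\operatorname*{ess\,sup}}
\def\essinf{\operatorname*{ess\,inf}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Karpi\'nska's paradox and Hausdorff measure]{Karpi\'nska's paradox for arbitrary gauge functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
The Julia set of a suitable Zorich map of $\RR^d$ consists of hairs. Their
endpoints form a set of dimension $d$, and the remaining points form a set of
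dimension one [Bergweiler 2010, for $d=3$]. We determine the Hausdorff measure of the
second set for every gauge function. For the endpoints we show that
$r^d2^{\log^*(1/r)}$ is an exact gauge if the Jacobian is H\"older continuous, and we
prove an almost identical lower bound without this hypothesis. The criterion for the hairs
and the exact gauge are new even for $\lambda e^z$ with $0<\lambda<1/e$.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{intro}

For $0<\lambda<1/e$ the Julia set of $\lambda e^z$ is a disjoint union of
\emph{hairs}, that is, of injective curves $g:[0,\infty)\to\RR^2$ tending to
infinity~\cite{DK}. It has Hausdorff dimension two~\cite{McM}, but
Karpi\'nska~\cite{Kar} discovered that only a set of dimension one is left when the
\emph{endpoints} $g(0)$ are deleted. Bergweiler~\cite{Ber} found the same phenomenon
for the quasiregular maps of Zorich~\cite{Zor}. Our aim is to replace both of his
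dimension formulas by sharp statements about Hausdorff measures.
We begin with the maps, then review what is known, and then state our results.

Let $d\geq2$. We write points of $\RR^d$ as $x=(x',x'')\in\RR^{d-1}\times\RR$ and call
$x''$ the \emph{height} of $x$. Let $\rho>0$ and let $h$ be a bilipschitz map of
$Q=[-\rho,\rho]^{d-1}$ onto the hemisphere $\{x:|x|=1,\ x''\geq0\}$. The
\emph{Zorich map} $F:\RR^d\to\RR^d$ is given by $F(x)=e^{x''}h(x')$ on $Q\times\RR$. It
is continued by reflecting in the faces of this beam in the domain and in the hyperplane
$x''=0$ in the range. Choose $0<\alpha<1$ and $m<M$ such that, for almost all $x$ and
all unit vectors $v$,
\begin{equation}\label{exp}
|DF(x)v|\leq\alpha\ \text{ if }x''\leq m,\qquad
|DF(x)v|\geq1/\alpha\ \text{ if }x''\geq M.
\end{equation}
Throughout the paper we consider
\begin{equation}\label{par}
f_a(x)=F(x)-(0,a),\qquad a\geq e^M-m.
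\end{equation}
This map has exactly one fixed point $\xi$ of height at most $m$. We put
$J=\{x:f_a^k(x)\not\to\xi\}$. The main result of~\cite{Ber} reads as follows.

\begin{theorema}
Let $d=3$. Then $J$ is a union of uncountably many disjoint hairs. If $C$ is the set of
their endpoints, then $\dim C=3$ and $\dim(J\setminus C)=1$.
\end{theorema}

The version for general $d$ is recorded in~\cite{BD,Com}, and we keep the notation $C$
in all dimensions. Later work on these maps concerns the smoothness of the
hairs~\cite{Com}, the non-escaping points~\cite{BD} and the topology of
$J$~\cite{Tsa}.

Finer information on the size of $C$ and $J\setminus C$ seems to be available only for
the maps $\lambda e^z$, which are Zorich maps with $d=2$; see section~\ref{examples}.
A \emph{gauge function} is a non-decreasing function $\varphi:(0,1]\to(0,\infty)$
with limit $0$ at $0$. We denote the associated Hausdorff measure by $\HH^\varphi$.
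Let $\exp^n$ be the $n$-th iterate of $\exp$, let $\log^*x$ be the least $n\geq0$ with
$x\leq\exp^n(1)$, and put
\[
\varphi_0(r)=r^d\,2^{\log^*(1/r)}.
\]
A theorem of Peter~\cite[Theorem~1.1]{Pet}, stated there in terms of a linearizer,
takes the following form in this notation.

\begin{theoremb}
For $\lambda e^z$ with $0<\lambda<1/e$ and $\varphi(r)$ comparable to
$r^2q^{\log^*(1/r)}$ we have $\HH^\varphi(J)=\infty$ if $q>2$ and $\HH^\varphi(J)=0$ if
$q<2$.
\end{theoremb}

The hairs without endpoints were studied by Bergweiler and
Wang~\cite[Theorems~1.1 and~1.2]{BW}. Here $L^s$ is the fractional iterate of order $s$
of $L(x)=\log(x/\lambda)$.

\begin{theoremc}
For $\lambda e^z$ with $0<\lambda<1/e$ and for $s>1$ we have
$\HH^\varphi(J\setminus C)=0$ if $\varphi(r)=r/(\log(1/r))^s$ and
$\HH^\varphi(J\setminus C)=\infty$ if $\varphi(r)=r/L^s(1/r)$.
\end{theoremc}

Both theorems leave a range of gauge functions undecided. We close these two gaps, and
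we do so in every dimension. Let $J_h$ be the $(d-1)$-dimensional Jacobian of $h$ and put
$\kappa=\esssup J_h/\essinf J_h$. Our first result needs no hypothesis beyond
\eqref{par}.

\begin{theorem}\label{thm1}
For each open set $V$ meeting $J$ there is $c_V>0$ such that every gauge function
$\varphi$ satisfies
\[
\HH^\varphi(C\cap V)\geq c_V\liminf_{r\to0}
\frac{\varphi(r)}{\varphi_0(r)\,\kappa^{\log^*\log^*(1/r)}}.
\]
In particular, $\HH^\varphi(C\cap V)=\infty$ if $\varphi(r)\geq r^dq^{\log^*(1/r)}$ for
some $q>2$.
\end{theorem}

The number $2$ cannot be lowered. Under a mild regularity assumption we can say much
more.

\begin{theorem}\label{thm2}
Suppose that $J_h$ agrees almost everywhere with a H\"older continuous function on $Q$.
For each bounded open set $V$ meeting $J$ there is $c_V>0$ such that every gauge
function $\varphi$ satisfies
\[
c_V\liminf_{r\to0}\frac{\varphi(r)}{\varphi_0(r)}
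\leq\HH^\varphi(C\cap V)\leq\HH^\varphi(J\cap V)
\leq\frac1{c_V}\liminf_{r\to0}\frac{\varphi(r)}{\varphi_0(r)}.
\]
In particular, $0<\HH^\varphi(C\cap V)<\infty$ if $\varphi$ is comparable to
$\varphi_0$.
\end{theorem}

For $J\setminus C$ we obtain a complete answer for all Zorich maps. Given a gauge
function $\varphi$, put
\[
p(x)=\sup\left\{\frac r{\varphi(r)}:\ \frac1x\leq r\leq1\right\},\qquad x\geq1.
\]

\begin{theorem}\label{thm3}
If there are $0<u<t$ such that
\begin{equation}\label{crit}
p\bigl(\exp^{k+1}(t)\bigr)\leq\exp^k(u)\quad\text{for all large }k,
\end{equation}
then $\HH^\varphi$ is not $\sigma$-finite on $(J\setminus C)\cap V$ for any open set $V$
meeting $J$. Otherwise $\HH^\varphi(J\setminus C)=0$.
\end{theorem}

Section~\ref{prelims} contains basic estimates and section~\ref{hairs} describes the
hairs. The lower bounds in Theorems~\ref{thm1} and~\ref{thm2} are proved in
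section~\ref{lower}, the upper bound in section~\ref{upper}, and Theorem~\ref{thm3} in
section~\ref{without}. Section~\ref{examples} gives examples.

Several ideas come from earlier work. The parametrization of hairs is that of Schleicher
and Zimmer~\cite{SZ}, as adapted in~\cite{Ber}. The nested sets in section~\ref{lower} go
back to McMullen~\cite{McM}, and the role of the density $1/2$ was seen by
Peter~\cite{Pet}. Section~\ref{without} rests on Karpi\'nska's observation, refined
in~\cite{BW}, that points of $J\setminus C$ escape through a thin region.
We add three remarks.

\begin{remark}
Theorems~\ref{thm1} and~\ref{thm3} contain the dimension formulas of Theorem~A.
Theorem~\ref{thm3} gives $\HH^\varphi(J\setminus C)=0$ for
$\varphi(r)=r/(\log(1/r))^s$ and every $s>0$. So the condition $s>1$ can be relaxed in the
first half of Theorem~C, but is sharp in the second half. It also shows that no gauge
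function gives $J\setminus C$ positive $\sigma$-finite measure.
\end{remark}

\begin{remark}
The proofs of Theorems~B and~C use Koebe's distortion theorem. For Zorich maps the
obvious distortion bound loses a constant factor in each step, and this would destroy
the number $2$ in Theorem~\ref{thm1}. We use instead that a Lipschitz map is nearly affine
on most scales, and that the scale which matters for an orbit depends sensitively on its
height.
\end{remark}

\begin{remark}
We do not know whether Theorem~\ref{thm2} holds for every bilipschitz map $h$.
\end{remark}

\section{Preliminaries}\label{prelims}

The letter $c$ denotes positive constants depending only on the data in
\eqref{exp} and~\eqref{par}. Its value may change from one occurrence to the next.
Lebesgue measure is denoted by $\vol$.

Conjugation by a vertical translation turns $f_a$ into $f=e^{-a}F$. From now on $J$ and
$C$ refer to $f$, and we write $x_k=f^k(x)$. We extend $h$ by $h(x')=F(x',0)$ to a
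Lipschitz map on $\RR^{d-1}$, which has period $4\rho$ in each variable. With
$E(t)=e^{t-a}$ we have
\begin{equation}\label{jac}
f(x)=E(x'')h(x'),\qquad |f(x)|=E(x''),\qquad J_f(x)=E(x'')^dJ_h(x'),
\end{equation}
where Jacobians are taken in absolute value.

Put $b=M+a$ and $H=\{x:x''\geq b\}$. By \eqref{exp} and~\eqref{par},
\[
1/\alpha\leq e^M=E(b)\leq m+a<b.
\]
Hence $f$ maps $\{x''\leq b\}$ into $\{x''\leq m+a\}$, where it is a contraction. This
gives the fixed point, and shows that $J$ is the closed set
$\{x:x_k\in H\text{ for all }k\geq0\}$. The function $E$ has a unique fixed point
$\beta>b$, and $E$-orbits starting in $[b,\beta)$ drop below $b$. Since
$x_{k+1}''\leq E(x_k'')$, all points of $J$ have height at least $\beta$.

For $s\in\ZZ^{d-1}$ let $P(s)$ be the interior of $2\rho s+Q$, and let $S$ be the set of
$s$ with even coordinate sum. We call the beam $P(s)\times\RR$ \emph{even} if $s\in S$ and
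\emph{odd} otherwise. For $s\in S$ put
\[
\Lambda^s:H\to H,\qquad
\Lambda^s(y)=\bigl((h|_{P(s)})^{-1}(y/|y|),\ E^{-1}(|y|)\bigr).
\]
Then $f^{-1}(H)$ is the disjoint union of the sets $\Lambda^s(H)$. From these formulas,
\eqref{exp} and the convexity of $H$ we obtain $A\geq1$ such that
\begin{align}
|f(x)-f(y)|&\leq A\max\{|f(x)|,|f(y)|\}\,|x-y|,&&x,y\in\RR^d,\label{fwd}\\
|\Lambda^s(x)-\Lambda^s(y)|&\leq
\min\left\{\alpha,\frac A{\min\{|x|,|y|\}}\right\}|x-y|,&&x,y\in H.\label{bwd}
\end{align}

A \emph{branch of order $n$} is a map
$\Psi=\Lambda^{s_0}\circ\dots\circ\Lambda^{s_{n-1}}$, the identity if $n=0$. Put
$\Delta=4\rho\sqrt d$. If $|y-z|\leq\Delta$ and $y'',z''\geq t\geq b$, then \eqref{bwd}
gives
\begin{equation}\label{near}
|f^i(\Psi(y))-f^i(\Psi(z))|\leq\alpha^{n-1-i}A\Delta/t\quad\text{for }0\leq i<n.
\end{equation}
If $J_h$ is H\"older continuous on $Q$ with exponent $\gamma\in(0,1]$, then by reflection
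it is so on $\RR^{d-1}$. In this case \eqref{jac} and~\eqref{near} yield
\begin{equation}\label{dist}
|\log J_\Psi(y)-\log J_\Psi(z)|\leq ct^{-\gamma}.
\end{equation}

We need some elementary properties of $E$. We have
$(E^k)'=\prod_{j=1}^kE^j$. If $\beta<u<v$ and $q\geq1$, then, as $k\to\infty$,
\begin{equation}\label{grow}
E^k(u)^q=o(E^k(v))\quad\text{and}\quad q^k\prod_{j<k}E^j(u)^q=o(E^k(u)).
\end{equation}
For large $t$ we have $E(t+a+1)\geq e^t+a+1$ and hence
\begin{equation}\label{comp}
E^k(t)\leq\exp^k(t)\leq E^k(t+a+1)\quad\text{for all }k\geq0.
\end{equation}

The next lemma allows us to ignore $V$ when proving lower bounds.

\begin{lemma}\label{local}
Let $X\subset H$ be bounded and let $V$ be an open set meeting $J$. There are a branch
$\Psi$ with $\Psi(X)\subset V$ and $\delta>0$ such that
$\HH^\varphi(\Psi(Y))\geq\delta\,\HH^\varphi(Y)$ for all $Y\subset X$ and all gauge
functions $\varphi$.
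\end{lemma}

\begin{proof}
Let $x\in J\cap V$ and $x_k'\in P(s_k)$. Given $n\geq1$, choose $s\in2\ZZ^{d-1}$ such that
$2\rho|s|$ differs from $|x_n|$ by at most $4\rho$. As
$\Lambda^s=\Lambda^0+(2\rho s,0)$, the difference $|y|-|x_n|$ is bounded for
$y\in\Lambda^s(X)$, independently of $n$. Hence so is $|\Lambda^{s_{n-1}}(y)-x_{n-1}|$.
By \eqref{bwd}, the branch
$\Psi=\Lambda^{s_0}\circ\dots\circ\Lambda^{s_{n-1}}\circ\Lambda^s$ maps $X$ into $V$ if $n$
is large. Its inverse $f^{n+1}$ is Lipschitz on $\Psi(X)$. It therefore maps each subset of
diameter $r$ into a union of a bounded number of sets of diameter at most $r$.
\end{proof}

\section{Parametrization of the hairs}\label{hairs}

The results of this section are essentially in~\cite[\S3]{Ber} for $d=3$. We give short
proofs of the versions we need.

The \emph{itinerary} of $x\in J$ is the sequence $\us=(s_k)_{k\geq0}$ in $S$ with
$x_k'\in P(s_k)$. Let $\Gamma_\us$ be the set of points of $J$ with itinerary $\us$. It is
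closed, since $J$ does not meet the faces of the beams. Put
\[
t_\us=\inf\{t>\beta:\ |s_k|\leq E^k(t)\text{ for all large }k\}\in[\beta,\infty].
\]
For $x\in J$ the sequence $E^{-k}(x_k'')$ decreases to a limit $\tau(x)\geq\beta$. Clearly
$\tau(x_k)=E^k(\tau(x))\leq x_k''$.

\begin{proposition}\label{prop}
If $t_\us=\infty$, then $\Gamma_\us=\emptyset$. Otherwise
$\tau:\Gamma_\us\to[t_\us,\infty)$ is bijective, and its inverse $g_\us$ parametrizes
$\Gamma_\us$ as a hair. Thus $x\in\Gamma_\us$ lies in $J\setminus C$ if and only if
$\tau(x)>t_\us$.
\end{proposition}

\begin{lemma}\label{head}
There is $c_*>1$ such that, for all $\us$, all $x,y\in\Gamma_\us$ and all $k\geq0$,
\[
y_k''-x_k''\leq c_*+\max\{0,E^k(\tau(y))-E^k(\tau(x))\}.
\]
\end{lemma}

\begin{proof}
Suppose that $y_k''\geq x_k''+c_*$. Then $|y_{k+1}|\geq e^{c_*}|x_{k+1}|$, while
$|y_{k+1}'|\leq|x_{k+1}|+\Delta$. If $c_*$ is large, this gives
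$y_{k+1}''\geq\frac12|y_{k+1}|=\frac12E(y_k'')$, and therefore
\[
y_{k+1}''\geq x_{k+1}''+c_*\quad\text{and}\quad y_{k+1}''-1\geq E(y_k''-1).
\]
By induction $y_{k+j}''\geq E^j(y_k''-1)$ for all $j$. Thus
$E^k(\tau(y))\geq y_k''-1$. Since $E^k(\tau(x))\leq x_k''$, the lemma follows.
\end{proof}

\begin{lemma}\label{box}
Let $t>\beta$ and suppose that $2\rho|s_k|+\Delta+1\leq E^k(t)$ for $k\geq k_0$. Then there
is $x\in\Gamma_\us$ with $\tau(x)=t$ and
\begin{equation}\label{orbit}
E^k(t)\leq x_k''\leq E^k(t)+1,\qquad|x_k|\leq2E^k(t)\qquad\text{for }k\geq k_0.
\end{equation}
\end{lemma}

\begin{proof}
For $k\geq k_0$ the points of $B_k=\overline{P(s_k)}\times[E^k(t),E^k(t)+1]$ have norm between
$E^k(t)$ and $2E^k(t)$. Hence $\Lambda^{s_k}(B_{k+1})\subset B_k$. The compact sets
$(\Lambda^{s_0}\circ\dots\circ\Lambda^{s_{k-1}})(B_k)$ thus decrease to a point $x$, which
has the stated properties.
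\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Let $x\in\Gamma_\us$ and $\tau(x)<u<v$. For large $k$ we have
$|x_k|=E(x_{k-1}'')\leq E^k(u)$ and so $|s_k|\leq E^k(v)$. Hence $\tau(x)\geq t_\us$. By
Lemma~\ref{box} and~\eqref{grow}, $\tau$ takes every value greater than $t_\us$ on
$\Gamma_\us$. Lemma~\ref{head} and~\eqref{bwd} give
\[
|x-y|\leq\alpha^k\bigl(\Delta+c_*+|E^k(\tau(x))-E^k(\tau(y))|\bigr)
\]
for $x,y\in\Gamma_\us$ and all $k$. So $\tau$ is injective on $\Gamma_\us$, and its inverse
$g_\us$ is uniformly continuous on bounded sets. In particular, $g_\us(v)$ has a limit
$z\in\Gamma_\us$ as $v\downarrow t_\us$.

For $t_\us<v<u$ Lemma~\ref{head} gives $f^k(g_\us(v))''\leq f^k(g_\us(u))''+c_*$.
Letting $v\downarrow t_\us$ and then $k\to\infty$ we find that $\tau(z)\leq u$. Thus
$\tau(z)=t_\us$. Finally, $g_\us(t)\to\infty$ as $t\to\infty$ because $g_\us(t)''\geq t$.
\end{proof}

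A branch maps each hair homeomorphically onto a hair. Hence it maps $C$ into $C$ and
$J\setminus C$ into $J\setminus C$.

\section{The Hausdorff measure of the endpoints: lower bounds}\label{lower}

We start with a form of quantitative differentiation. Results of this type are due to
Dorronsoro~\cite{Dor} and Jones~\cite{Jon}. For $0<\eta<1$ and $l\in\NN$ let $B_l(\eta)$ be
the set of $u\in\RR^{d-1}$ for which no affine map is within $\eta e^{-l}$ of $h$ throughout
the ball $\overline B(u,e^{-l})$. This set is open and periodic, and $2Q$ is a period cube.

\begin{lemma}\label{qd}
We have $\sum_l\vol(B_l(\eta)\cap2Q)\leq c\,\eta^{-3d-1}$.
\end{lemma}

\begin{proof}
Write $\sigma=e^{-l}$. Let $h_l$ be the mollification of $h$ at scale $\eta\sigma$ by a fixed
smooth probability density $\psi$, whose support is so small that
$|h_l-h|\leq\eta\sigma/2$. As $Dh$ is bounded, we have $|D^3h_l|\leq c(\eta\sigma)^{-2}$, and
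Parseval's identity gives
\[
\sum_le^{-2l}\int_{2Q}|D^2h_l|^2
\leq c\sup_\zeta\sum_le^{-2l}|\zeta|^2|\widehat\psi(\eta e^{-l}\zeta)|^2\leq c\,\eta^{-2}.
\]
Let $u\in B_l(\eta)$. By Taylor's formula, $|D^2h_l|>\eta/\sigma$ at some point of
$\overline B(u,\sigma)$. Hence $|D^2h_l|\geq\eta/(2\sigma)$ on a ball of radius $\eta^3\sigma/c$
contained in $B(u,2\sigma)$, so that
\[
\eta^{3d-1}\leq c\,\sigma^{1-d}\int_{B(u,2\sigma)}\sigma^2|D^2h_l|^2.
\]
Now integrate over $u\in B_l(\eta)\cap2Q$ and sum over $l$.
\end{proof}

We tile $\RR^d$ by the cubes $\overline{P(s)}\times[2\rho l,2\rho(l+1)]$ with
$s\in\ZZ^{d-1}$ and $l\in\ZZ$. We group them into pairs which are adjacent in the first
coordinate direction, and call the union of a pair a \emph{block}. A block $D$ has diameter
at most $\Delta$, and exactly one of its two cubes has $s\in S$. Let $D(\eps)$ be this cube,
shrunk about its center by the factor $1-\eps$. Since $h|_Q$ is bilipschitz and maps
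$\partial Q$ onto the equator,
\begin{equation}\label{cone}
f(x)''\geq\eps E(x'')/c\quad\text{for }x\in D(\eps).
\end{equation}

Let $T$ be large, and put $R_n=\exp^n(T)$ and $\eps_n=2^{-n-2}$. The constants in this
section do not depend on $T$ or $n$. For any fixed $q$ we have $R_n\geq Tq^n$ for all $n$ once
$T$ is large enough.

We now define \emph{cells}. A cell of generation $n$ will be a set $Z=\Psi(D)$, where $\Psi$
is a branch of order $n$ and $D$ is a block in $\{x''\geq2R_n\}$. Generation $0$ consists of one
such block $D_0$. Given $Z=\Psi(D)$ of generation $n$, let $s\in S$ be the index of $D(0)$.
The \emph{children} of $Z$ are the sets $\Psi(\Lambda^s(\widetilde D))$, where $\widetilde D$
is a block meeting $f(D(\eps_n))$. If $T$ is large, \eqref{cone} shows that all points of
$\widetilde D$ have height at least $\eps_nR_{n+1}^2/c-2\rho\geq2R_{n+1}$. By \eqref{bwd},
\[
\diam\Lambda^s(\widetilde D)\leq A\Delta/R_{n+1}\leq\rho\eps_{n+1}.
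\]
Thus the union of the children contains $\Psi(D(\eps_n))$ and is contained in
$\Psi(D(\eps_{n+1}))$.

Cells of the same generation overlap only in null sets. Those of generation $n\geq1$ have
diameter at most $c/R_n$. If $x$ and $z$ lie in one cell of generation $n$, then $x_k$ and
$z_k$ lie in one block for each $k\leq n$. Let $Y_n$ be the union of the cells of generation
$n$. Then $Y=\bigcap_nY_n$ is a compact subset of $J$, and \eqref{cone} gives
\begin{equation}\label{up}
x_{k+1}''\geq2^{-n}E(x_k'')/c\quad\text{for }x\in Y_n\text{ and }k<n.
\end{equation}

We want the children to fill about half of their parent. To achieve this we cancel the first
few factors $J_h$ in the Jacobian of $f^n$. Let $\nu_j$ be the measure with density
\[
\prod_{i<j}\frac{J_h(x_i')}{\essinf J_h}
\]
at $x$. Then $\vol\leq\nu_j\leq\kappa^j\vol$ and $\nu_j\leq\nu_{j+1}$. Put
$j(n)=\min\{n,\log^*n+2\}$. Given $c_0>0$, call a cell $Z=\Psi(D)$ of generation $n$
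\emph{good} if
\begin{equation}\label{good}
\nu_{j(n)}\bigl(\Psi(D(\eps_n))\bigr)\geq\tfrac12e^{-c_0\eps_n}\nu_{j(n)}(Z),
\end{equation}
and \emph{bad} otherwise.

\begin{lemma}\label{key}
For a suitable $c_0$ and all large $T$ the following holds. If $j(n)=n$, all cells of
generation $n$ are good. If $j(n)<n$, the bad cells of generation $n$ have total volume at most
$c^n/R_{j(n)}$.
\end{lemma}

\begin{proof}
Let $j=j(n)$ and let $Z=\Psi(D)$ be of generation $n$. Write $\Psi=\Psi_1\circ\Psi_2$ with
branches of orders $j$ and $n-j$. By \eqref{jac}, the image of $\nu_j|_Z$ under $f^j$ has at
$x_j$ a density proportional to $\prod_{i<j}E(x_i'')^{-d}$. By \eqref{near}, the logarithm of
this density oscillates by at most $c/R_n\leq c\eps_n$ on $\Psi_2(D)$. So we can choose $c_0$
such that $Z$ is good whenever
\begin{equation}\label{half}
\vol\Psi_2(D(\eps_n))\geq\frac12\left(\frac{1-2\eps_n}{1+\eps_n}\right)^d\vol\Psi_2(D).
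\end{equation}
This is trivially true if $j=n$. Assume from now on that $j<n$, so that $j\geq2$.

For $x\in Y_n$ and $j\leq i\leq n$ put $\Pi_i(x)=|x_{i+1}|\cdots|x_n|$, with $\Pi_n=1$. If $z$
lies in the same cell of generation $n$ as $x$, then $|z_k|\geq e^{-2\rho}|x_k|$ for
$1\leq k\leq n$. Hence \eqref{bwd} gives $|z_i-x_i|\leq e^{c_1n}/\Pi_i(x)$ with a constant
$c_1$. For $j\leq i<n$ put
\[
l_i(x)=\lfloor\log\Pi_i(x)-c_1n\rfloor,\qquad\sigma_i=e^{-l_i(x)}.
\]
Then
\begin{equation}\label{scale}
|z_i-x_i|\leq\sigma_i\leq e^{c_1n+1}/\Pi_i(x).
\end{equation}
Let $\eta=e^{-c_2n}$, with $c_2$ to be chosen. As $\Pi_i(x)\geq R_n$, we have
$\sigma_i\leq\eta$ if $T$ is large. Call $x\in Y_n$ \emph{exceptional} if
$x_i'\in B_{l_i(x)}(\eta)$ for some $i$ with $j\leq i<n$.

\smallskip
\emph{Step 1: if $Z$ contains a point $x$ which is not exceptional, then $Z$ is good.}
For $j\leq i<n$ and $|y-x_i|\leq\sigma_i$ we have
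\[
f(y)-f(x_i)=|x_{i+1}|\bigl(h(y')-h(x_i')+(y''-x_i'')h(x_i')+O(\sigma_i^2)\bigr).
\]
Hence there is a linear map $L_i$ such that
\[
|f(y)-x_{i+1}-L_i(y-x_i)|\leq c\,\eta\,\sigma_i|x_{i+1}|\quad\text{for }|y-x_i|\leq\sigma_i.
\]
Together with \eqref{fwd} this gives $|L_i|\leq c|x_{i+1}|$. Define affine maps by
$\Phi_j(y)=y$ and $\Phi_{i+1}(y)=x_{i+1}+L_i(\Phi_i(y)-x_i)$, and let
$\delta_i=\sup_{z\in Z}|z_i-\Phi_i(z_j)|$. Then $\delta_j=0$ and, by \eqref{scale},
$\delta_{i+1}\leq c|x_{i+1}|(\eta\sigma_i+\delta_i)$. Consequently
\[
\Pi_{i+1}(x)\delta_{i+1}\leq c\bigl(\eta\,e^{c_1n+1}+\Pi_i(x)\delta_i\bigr).
\]
It follows that $\delta_n\leq c^n\eta$, with $c$ independent of $c_2$. We fix $c_2$ so large
that $\delta_n\leq\rho\eps_n$.

The map $\Theta=\Phi_n\circ\Psi_2$ thus moves points of $D$ by at most $\rho\eps_n$. Therefore
$\vol\Theta(D)\leq(1+\eps_n)^d\vol D$. For $w\in D(2\eps_n)$ the map $y\mapsto w+y-\Theta(y)$
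sends $D(\eps_n)$ into itself, and so has a fixed point by Brouwer's theorem. Hence
$\Theta(D(\eps_n))\supset D(2\eps_n)$. In particular $\Phi_n$ is invertible. It preserves
ratios of volumes, and \eqref{half} follows.

\smallskip
\emph{Step 2: the exceptional points have volume at most $c^n/R_j$.}
Choose a large constant $c_3\geq1$. If $x,y\in Y_n$, $k<n$ and $y_k''\geq x_k''+c_3n$, then
\eqref{up} gives
\[
y_{k+1}''\geq2^{-n}e^{c_3n}x_{k+1}''/c\geq x_{k+1}''+c_3n.
\]
Fix $i$ with $j\leq i<n$. Since $\log\Pi_i(x)=\sum_{k=i}^{n-1}(x_k''-a)$, we see that
$y_i''\geq x_i''+c_3n$ implies $l_i(y)>l_i(x)$. So for each $l$ there is an interval $I_l$ of
length $c_3n$ which contains $x_i''$ for all $x\in Y_n$ with $l_i(x)=l$. If $x$ is exceptional
because of the index $i$, then $x_i$ lies in
\[
W=\bigcup_lB_l(\eta)\times I_l.
\]
By Lemma~\ref{qd} and periodicity,
\[
\vol(W\cap B(0,R))\leq c\,n\,\eta^{-3d-1}R^{d-1}\leq c^nR^{d-1}\quad\text{for }R\geq1.
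\]

Let $\widetilde\Psi(\widetilde D)$ be a cell of generation $i-1$, and let $R$ be the maximum of
$|f|$ on $\widetilde D$. Then $R\geq R_i\geq R_j$. On $\widetilde D(0)$ the map $f$ is injective and
$J_f\geq R^d/c$. Thus $\widetilde D(0)\cap f^{-1}(W)$ has volume at most $c^n/R_j$. By
\eqref{jac}, the Jacobian of $\widetilde\Psi$ varies on $\widetilde D$ by a factor of at most
$(\kappa e^{2\rho d})^{i-1}$. So the points $x\in Y_n$ with $x_i\in W$ occupy at most the
fraction $c^n/R_j$ of this cell. Summing over the cells of generation $i-1$ and then over $i$
completes Step 2.

By Step 1 every bad cell consists of exceptional points, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Give a cell $Z$ of generation $n$ the weight
\[
\omega(Z)=\exp\Bigl(c_0\sum_{k<n}\eps_k\Bigr)\,2^n\nu_{j(n)}(Z)
\leq c\,2^n\kappa^{\log^*n}\vol Z.
\]
By \eqref{good}, the weight of a good cell is at most the total weight of its children. If
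$j(n)<n$, then $R_{j(n)}\geq\exp^2(\max\{n,T\})$. By Lemma~\ref{key} the total weight of all bad
cells is therefore at most $\sum_nc^n/\exp^2(\max\{n,T\})$. We fix $T$ so large that this is less
than $\frac12\vol D_0=\frac12\omega(D_0)$.

Consider a cover of $Y$ by finitely many open balls of radii $r_i<1$, and put
$n_i=\log^*(1/r_i)$. Let $\mathcal W_i$ be the family of cells of generation $n_i$ which meet
the $i$-th ball. As $R_{n_i}\geq1/r_i$, they have diameter at most $cr_i$, and so their total
volume is at most $cr_i^d$. Their total weight is thus at most $c\varphi_1(r_i)$, where
\[
\varphi_1(r)=\varphi_0(r)\kappa^{\log^*\log^*(1/r)}.
\]
Every cell has a child. Every infinite line of descent from $D_0$ shrinks to a point of $Y$, and
so contains a member of $\mathcal W=\bigcup_i\mathcal W_i$. Start with $D_0$, and keep replacing
good cells outside $\mathcal W$ by their children. This never lowers the total weight. The process
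stops by generation $\max_in_i$, with cells which are bad or belong to $\mathcal W$. Hence
$\mathcal W$ has weight at least $\frac12\vol D_0$, and
\begin{equation}\label{content}
\sum_i\varphi_1(r_i)\geq1/c.
\end{equation}
By compactness this also holds for countable covers by open balls.

Theorem~\ref{thm3}, whose proof does not use this section, shows that $J\setminus C$ is a null
set for the gauge $r^{3/2}$. So $Y\setminus C$, like any countable set, can be covered by open
balls with $\sum\varphi_1(r_i)$ arbitrarily small. A set of diameter $r>0$ lies in an open ball of
radius $2r$, and $\varphi_1(2r)\leq2^d\varphi_1(r)$. Thus \eqref{content} holds, with another
constant, for all covers of $Y\cap C$ by sets of small diameters $r_i$. We conclude that
\[
\HH^\varphi(Y\cap C)\geq\frac1c\liminf_{r\to0}\frac{\varphi(r)}{\varphi_1(r)}.
\]
An application of Lemma~\ref{local} to $X=Y\cap C$ finishes the proof.
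\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm2}]
We now take $j(n)=0$ for all $n$. Since $R_n^{-\gamma}\leq c\eps_n$, it follows from
\eqref{dist} that every cell satisfies \eqref{good} for a suitable $c_0$. The preceding proof
then applies with $\varphi_0$ in place of $\varphi_1$.
\end{proof}

\section{The Hausdorff measure of the hairs: the upper bound}\label{upper}

Here we complete the proof of Theorem~\ref{thm2}, so \eqref{dist} is available. Let $\nu$ be the
finite measure on $H$ with density $|x|^{-d-1}$. For $t\geq b$ put
\[
G_k(t)=\nu\{x:x_k''\geq t\},\qquad G(t)=\sum_{k\geq0}G_k(t).
\]
Note that $G_0(t)=c/t$. Let $T_n=E^n(\beta+1)$.

\begin{lemma}\label{tail}
There is $\theta<1$ such that $G_k(b)\leq c\,\theta^k$ for all $k$. Moreover,
$G(T_n)\leq c\,2^{-n}$ for all $n$.
\end{lemma}

\begin{proof}
On $H$ the image of $\nu$ under $f^k$ has the density
\[
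w_k(y)=\sum_\Psi|\Psi(y)|^{-d-1}J_\Psi(y),
\]
where $\Psi$ runs through the branches of order $k$. Let $y''\geq t\geq b$ and
$z=y+(2\rho,0,\dots,0)$. By \eqref{near} and~\eqref{dist}, or directly if $k=0$, we have
$w_k(y)\leq q(t)w_k(z)$, where $q(t)=\exp(ct^{-\gamma})$ does not depend on $k$.

The translation $y\mapsto z$ preserves heights and maps the even beams onto the odd ones. So the
even beams carry at most the fraction $\theta(t)=q(t)/(1+q(t))$ of the integral of $w_k$ over
$\{y''\geq t\}$. If $x_{k+1}''\geq\max\{b,E(t)\}$, then $x_k$ lies in an even beam and
$x_k''\geq t$. Hence
\[
G_{k+1}(\max\{b,E(t)\})\leq\theta(t)G_k(t).
\]
With $t=b$ we obtain the first claim, and also that $G$ is finite. With $t=T_n$ we obtain, summing
over $k$ and using $\theta(t)\leq q(t)/2$,
\[
2^{n+1}G(T_{n+1})\leq q(T_n)\,2^nG(T_n)+c\,2^{n+1}/T_{n+1}.
\]
By \eqref{grow}, both $\prod q(T_n)$ and $\sum2^n/T_n$ converge. So $2^nG(T_n)$ is bounded.
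\end{proof}

\begin{lemma}\label{mink}
For small $r$ the $r$-neighborhood of $J$ lies in $H$ and has $\nu$-measure at most
$c\,2^{-\log^*(1/r)}$.
\end{lemma}

\begin{proof}
The first claim holds for $r\leq\beta-b$. Choose $n$ with $T_{n+2}\leq1/r<T_{n+3}$. Then
$\log^*(1/r)\leq n+c$. Let $N=N_0n$, where $N_0\in\NN$ is fixed with $\theta^{N_0}\leq1/2$. By
\eqref{grow} we have $nT_n=o(T_{n+1})$, so for small $r$
\[
r\,(Ae^2T_{n+1})^N\leq\delta:=\min\{1,\beta-b\}.
\]
Let $z\in J$ and $|x-z|\leq r$. Let $k\leq N$ be the first index with $z_k''>T_n+1$, and put $k=N$
if there is none. Using \eqref{fwd} and $E(T_n+2)=e^2T_{n+1}$ we find inductively that
\[
|x_i-z_i|\leq r(Ae^2T_{n+1})^i\leq\delta\quad\text{for }i\leq k.
\]
Hence $x_k''\geq T_n$ or $x_N''\geq\beta-\delta\geq b$. The measure in question is therefore at
most $G(T_n)+G_N(b)\leq c\,2^{-n}$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm2}]
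For small $r$ take a maximal $r/2$-separated subset of $J\cap V$. The open balls of radius $r/4$
about its points are disjoint, and on them the density of $\nu$ is bounded below in terms of $V$.
By Lemma~\ref{mink} their number is at most $c(V)/\varphi_0(r)$. The concentric balls of diameter
$r$ cover $J\cap V$. It remains to let $r\to0$ along a sequence realizing
$\liminf\varphi(r)/\varphi_0(r)$.
\end{proof}

\section{The Hausdorff measure of the hairs without endpoints}\label{without}

This section is devoted to Theorem~\ref{thm3}. We first show that \eqref{crit} holds for some
$0<u<t$ if and only if there are $\beta<u<t$ with
\begin{equation}\label{critE}
p(E^{k+1}(t))\leq E^k(u)\quad\text{for all large }k.
\end{equation}
Each of the two conditions persists when $u$ and $t$ are replaced by their images under an iterate
of $\exp$ or $E$, respectively. So we may assume that $u$ is large and $t>u+a+1$. As $p$ is
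non-decreasing, \eqref{comp} shows that \eqref{crit} for $(u,t)$ implies \eqref{critE} for
$(u+a+1,t)$. It also shows that \eqref{critE} for $(u,t)$ implies \eqref{crit} for $(u,t-a-1)$.

In view of Lemma~\ref{local}, the theorem now follows from the next two lemmas.

\begin{lemma}\label{zero}
If \eqref{critE} fails for all $\beta<u<t$, then $\HH^\varphi(J\setminus C)=0$.
\end{lemma}

\begin{proof}
For rational $u,v$ with $\beta<u<v$ and integers $N>v$, let $X$ be the set of $x\in J$ such that
$\tau(x)\geq v$, $x''\leq N$, and the itinerary of $x$ satisfies $|s_k|\leq NE^k(u)$ for all $k$. By
Proposition~\ref{prop} these countably many sets cover $J\setminus C$. We show that each of them is
a null set.

Choose $u<u_1<v_1<v$. For infinitely many $k$ we have $p(E^{k+1}(v_1))>E^k(u_1)$. For each such
$k$ there is $r_k$ with
\[
1/E^{k+1}(v_1)\leq r_k\leq1\quad\text{and}\quad\varphi(r_k)<r_k/E^k(u_1).
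\]
Then $\varphi(r_k)\to0$ and so $r_k\to0$. We only consider large $k$ of this kind.

By \eqref{grow}, the number of strings $(s_0,\dots,s_k)$ occurring in $X$ is at most
\[
\prod_{j=0}^k(3NE^j(u))^{d-1}\leq E^k(u)^d.
\]
For such a string consider the curve
\[
g(t)=(\Lambda^{s_0}\circ\dots\circ\Lambda^{s_k})(0,E^{k+1}(t)),\qquad v\leq t\leq N.
\]
Backward induction shows that $f^j(g(t))''\geq E^j(t)$ for $j\leq k+1$. By \eqref{bwd}, the local
Lipschitz constant of $g$ at $t$ is thus at most
\[
(E^{k+1})'(t)\prod_{j=1}^{k+1}\frac A{E^j(t)}=A^{k+1}.
\]
Let $x\in X$ have an itinerary beginning with this string. Then $x_{k+1}''=E^{k+1}(t)$ for some
$t\in[\tau(x),x'']\subset[v,N]$, and $|x_{k+1}'|\leq cNE^{k+1}(u)$. From \eqref{bwd} and
\eqref{grow} we obtain
\[
|x-g(t)|\leq cN\frac{E^{k+1}(u)}{E^{k+1}(v)}\leq\frac1{4E^{k+1}(v_1)}\leq\frac{r_k}4.
\]
Dividing $[v,N]$ into intervals of length at most $r_k/(2A^{k+1})$, we cover all such $x$ by at
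most $3NA^{k+1}/r_k$ sets of diameter at most $r_k$. For the resulting cover of $X$ the sum of the
values of $\varphi$ is at most
\[
E^k(u)^d\,\frac{3NA^{k+1}}{r_k}\,\varphi(r_k)\leq\frac{3NA^{k+1}E^k(u)^d}{E^k(u_1)}.
\]
This tends to $0$ by \eqref{grow}.
\end{proof}

\begin{lemma}\label{infinite}
If \eqref{critE} holds for some $\beta<u<t$, then $J\setminus C$ has a compact subset on which
$\HH^\varphi$ is not $\sigma$-finite.
\end{lemma}

\begin{proof}
Choose $u_1,v,w$ with $u<u_1<v<w<t<E(v)$. Replacing all these numbers by their images under a high
iterate of $E$, we may assume that $2\rho E^k(u_1)+\Delta+1\leq E^k(v)$ for all $k\geq0$. The set
\[
S_k=\{s\in2\ZZ^{d-1}:|s|\leq E^k(u_1)\}
\]
has at least $E^k(u_1)/2$ elements. Consider the map $(\us,\tau)\mapsto g_\us(\tau)$ on
$\bigl(\prod_kS_k\bigr)\times[v,w]$. Lemma~\ref{box} applies with $k_0=0$. Its proof shows that this
map is the uniform limit of
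$(\Lambda^{s_0}\circ\dots\circ\Lambda^{s_{k-1}})(2\rho s_k,E^k(\tau))$, so it is continuous. Its image
$X$ is a compact subset of $J\setminus C$. Let $\mu$ be the image of the product of the uniform
probability measures on the sets $S_k$ and on $[v,w]$.

Let $W\subset X$ be closed and of diameter at most $r$, where $r$ is small. Choose $k$ with
\[
1/E^{k+1}(t)\leq r<1/E^k(t).
\]
For $x,y\in W$ we deduce from \eqref{fwd}, \eqref{orbit} and~\eqref{grow} that
\[
|x_k-y_k|\leq r\prod_{j=1}^k2AE^j(w)\leq\frac{E^k(w)^2}{E^k(t)}<2\rho.
\]
The cubes $P(s)$ with $s\in S_k$ are at least $2\rho$ apart. So the entry $s_k$ of the itinerary is
constant on $W$.

Next let $x,y\in W$ with $\tau_1:=\tau(x)<\tau_2:=\tau(y)$. Let $n\geq0$ be minimal with
$E^n(\tau_2)-E^n(\tau_1)\geq2$. Then $E^j(\tau_2)\leq e^2E^j(\tau_1)$ for $1\leq j\leq n$. The convexity
of $E^n$, together with \eqref{orbit} and~\eqref{fwd}, gives
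\[
\frac{\tau_2-\tau_1}2\prod_{j=1}^nE^j(\tau_1)\leq E^n(\tau_2)-E^n(\tau_1)-1
\leq|x_n-y_n|\leq r\prod_{j=1}^n2e^2AE^j(\tau_1).
\]
If $n\leq k+2$, it follows that $\tau_2-\tau_1\leq c^kr$. If $n>k+2$, then
\[
2>E^{k+2}(\tau_2)-E^{k+2}(\tau_1)\geq(\tau_2-\tau_1)E^{k+2}(v)\geq(\tau_2-\tau_1)/r,
\]
and the same bound holds. Thus $\tau(W)$ lies in an interval of length $c^kr$.

By \eqref{critE} and the definition of $p$ we have $r\leq E^k(u)\varphi(r)$. Altogether,
\[
\mu(W)\leq\frac2{E^k(u_1)}\cdot\frac{c^kr}{w-v}\leq\frac{2c^kE^k(u)}{(w-v)E^k(u_1)}\,\varphi(r).
\]
By \eqref{grow} this is $o(\varphi(r))$ as $r\to0$, uniformly in $W$. Hence every set of finite
$\HH^\varphi$-measure is a $\mu$-null set. Since $\mu(X)=1$, the lemma follows.
\end{proof}

\section{Examples}\label{examples}

Let $d=2$, $\rho=\pi/2$ and $h(u)=(\sin u,\cos u)$. In the coordinate $z=x''+ix'$ the map $f$ is
$\lambda e^z$ with $\lambda=e^{-a}$. Taking $M=-m$ small, we see that \eqref{par} can be satisfied
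whenever $0<\lambda<1/e$. As $J_h=1$, Theorems~\ref{thm2} and~\ref{thm3} apply. In particular, at the
critical value $q=2$ of Theorem~B the Julia set has positive and locally finite measure.

For arbitrary $d$ let $h=\pi_0/|\pi_0|$, where $\pi_0(u)=(u,\rho-\max_i|u_i|)$ maps $Q$ onto the upper
faces of a pyramid. This map is bilipschitz and not differentiable everywhere. Nevertheless
\[
J_h=\frac{|\det(\partial_1\pi_0,\dots,\partial_{d-1}\pi_0,\pi_0)|}{|\pi_0|^d}=\frac\rho{|\pi_0|^d}
\]
almost everywhere, and the right side is Lipschitz. So Theorem~\ref{thm2} applies to examples in
every dimension.

The function $\varphi_0$ is not monotone, but it is comparable to the gauge function
$\sup_{s\leq r}\varphi_0(s)$. This follows from $\log^*(xy)\leq\log^*x+\log^*y+1$.

Finally, let $\varphi(r)=r/P(1/r)$ for small $r$, where $P$ increases to infinity. Then $p(x)=P(x)$
for large $x$. If $P(x)=(\log x)^s$, or even $P(x)=\exp((\log\log x)^s)$, with $s>0$, then
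\eqref{crit} fails, because $\exp^k(u)=o(\exp^k(t)^s)$ for $u<t$. Thus
$\HH^\varphi(J\setminus C)=0$. If $P(x)=(\log\log x)^s$ with $s>0$, then \eqref{crit} holds with
$u=1$ and $t=2$, and $\HH^\varphi$ is not $\sigma$-finite on $J\setminus C$.

\begin{thebibliography}{99}
\bibitem{Ber} W.~Bergweiler, Karpi\'nska's paradox in dimension 3,
\emph{Duke Math. J.} 154 (2010), 599--630.
\bibitem{BD} W.~Bergweiler and J.~Ding, Non-escaping points of Zorich maps, arXiv:1910.13096.
\bibitem{BW} W.~Bergweiler and J.~Wang, Hausdorff measure of hairs without endpoints in the
exponential family, arXiv:1502.01961.
\bibitem{Com} P.~Comd\"uhr, On the differentiability of hairs for Zorich maps, arXiv:1701.06873.
\bibitem{DK} R.~L.~Devaney and M.~Krych, Dynamics of $\exp(z)$,
\emph{Ergodic Theory Dynam. Systems} 4 (1984), 35--52.
\bibitem{Dor} J.~R.~Dorronsoro, A characterization of potential spaces,
\emph{Proc. Amer. Math. Soc.} 95 (1985), 21--31.
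\bibitem{Jon} P.~W.~Jones, Lipschitz and bi-Lipschitz functions,
\emph{Rev. Mat. Iberoamericana} 4 (1988), 115--121.
\bibitem{Kar} B.~Karpi\'nska, Hausdorff dimension of the hairs without endpoints for
$\lambda\exp z$, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 328 (1999), 1039--1044.
\bibitem{McM} C.~McMullen, Area and Hausdorff dimension of Julia sets of entire functions,
\emph{Trans. Amer. Math. Soc.} 300 (1987), 329--342.
\bibitem{Pet} J.~Peter, Hausdorff measure of Julia sets in the exponential family,
arXiv:0903.0757.
\bibitem{SZ} D.~Schleicher and J.~Zimmer, Escaping points of exponential maps,
\emph{J. London Math. Soc.} (2) 67 (2003), 380--400.
\bibitem{Tsa} A.~Tsantaris, Explosion points and topology of Julia sets of Zorich maps,
arXiv:2107.13322.
\bibitem{Zor} V.~A.~Zorich, A theorem of M.~A.~Lavrent'ev on quasiconformal space maps,
\emph{Math. USSR Sb.} 3 (1967), 389--403.
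\end{thebibliography}
\end{document}
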